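# Hole Binding in the $t$-$J$ Model: A Proof for Infinite Ladders and the Square Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two holes bind in the uniform, spin-isotropic $t$-$J$ model when $J/t$ is sufficiently small. The result holds on the square lattice and on every ladder with two or more legs, uniformly in the system size. On ladders we determine the leading small-$J$ energy of any fixed number of holes, and hence the leading binding energy, which scales as $t^{1/3}J^{2/3}$. On the square lattice we determine the leading one-hole energy and show that the binding energy exceeds $\sqrt{tJ}$. The distribution of the hole separation decays exponentially. These pairs have vanishing weight on a $2\times2$ core and on singlets across a hole. A separate argument gives a positive binding energy at large $J/t$. Intermediate couplings, including $J/t=0.5$, are not covered.

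## I. Introduction

Whether two holes bind in an antiferromagnet is hard to decide, because the binding energy is a small difference of extensive energies. In two dimensions even the undoped energy is not known exactly, and the undoped system is gapless. Trial states alone cannot settle the question, since a lower bound on the one-hole energy is also needed.

The evidence has therefore come from numerical and approximate calculations. White and Scalapino [1] studied clusters of up to $10\times7$ sites at $J/t=0.5$. They found binding on two and four legs and on their widest clusters, but not on three or five legs. Their pair has a $2\times2$ core, and they attributed its stability to the sharing of frustrating bonds. Recent two-hole calculations reach $10\times10$ sites [2], and related spin textures have been imaged with cold atoms [3]. An early estimate placed a threshold for binding at $J/t\approx0.27$ [4], whereas Vidmar and Bonča [5] gave numerical evidence for binding at every $J>0$.

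At small $J/t$ a hole is expected to create a ferromagnetic bubble [6,7], and several holes are expected to share one [8,9]. The closest work to ours is the study of this Nagaoka bipolaron by Maśka *et al.* [10]. The bubble picture and its trial states belong to these earlier papers.

Here we supply the lower bounds, which hold for all states and make no assumption about the spin background. They give, to our knowledge, the first proof of hole binding in the uniform $t$-$J$ model on the infinite square lattice or on isotropic ladders. They also determine the scale of the pair and the spin correlations next to each hole.

## II. Theoretical Framework

The lattice $\Lambda$ is either an $L\times L$ torus ($d=2$) or an $L\times n$ ladder with $n\ge2$ ($d=1$). The ladder is periodic along its legs and open across them. We call the directions of length $L$ *long*. On states without double occupancy,

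$$
H=H_S+H_K=J\sum_{\langle ij\rangle}\Big[\vec S_i\cdot\vec S_j-\tfrac14(1-h_i)(1-h_j)\Big]-t\sum_{\langle ij\rangle}(T_{ij}+T_{ji}),\tag{1}
$$

with $t,J>0$. Here $h_i$ projects onto a hole at $i$, and $T_{ij}$ is the Gutzwiller projection of $\sum_s c^\dagger_{js}c_{is}$. Thus $T_{ij}$ moves a hole from $j$ to $i$, and it is an isometry on the states where that move is allowed. We write $P_X$ for the projector onto the hole configuration $X$. As in [1], configurations that differ by one hop are called adjacent, $X\sim X'$.

Let $E(m)$ be the ground state energy with $m$ holes. Put $z=4$ on the torus and $z=2+2\cos\frac{\pi}{n+1}$ on the ladder, and define

$$
\epsilon_m=E(m)-E(0)+mzt,\qquad E_b=2E(1)-E(2)-E(0)=2\epsilon_1-\epsilon_2 .
$$

The natural length and energy scales are

$$
R=(t/J)^{1/(d+2)},\qquad \Delta=t/R^2=JR^d .
$$

Limits are taken as $R\to\infty$ and $L/R\to\infty$, with $m$ and $n$ fixed. No other relation between $L$ and $R$ is assumed, so $L\to\infty$ may be taken first.

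### A. Kinetic energy

Let $w_i=1$ on the torus, and $w_i=\sin\frac{\pi y}{n+1}$ on leg $y$ of the ladder. The sum of $w_j$ over the neighbors of $i$ is $zw_i$. Therefore

$$
H_K=-mzt+tD,\qquad D=\sum_{\langle ij\rangle}D_{ij},\qquad D_{ij}=\frac{w_j}{w_i}h_i+\frac{w_i}{w_j}h_j-T_{ij}-T_{ji}.
$$

Since $T_{ij}^\dagger T_{ij}=h_j(1-h_i)$, each term is nonnegative:

$$
\langle\psi,D_{ij}\psi\rangle=\frac{w_j}{w_i}\Big\|\Big(h_i-\frac{w_i}{w_j}T_{ij}\Big)\psi\Big\|^2+\frac{w_i}{w_j}\|h_ih_j\psi\|^2.\tag{2}
$$

For a rectangle $\Gamma$, let $N_\Gamma$ count its holes, and let $D_\Gamma$ be the sum of $D_{ij}$ over its bonds. Let $G_\Gamma$ project onto the states in which $\Gamma$ contains exactly one hole and its electrons have maximal total spin. We need a local form of Nagaoka's theorem [6,11].

**Lemma 1.** *If both sides of $\Gamma$ have at least two sites, there is a finite $\kappa$, depending only on the shape of $\Gamma$ and its weights, such that*

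$$
N_\Gamma(1-G_\Gamma)\le\kappa D_\Gamma .\tag{3}
$$

*Proof.* Both operators are nonnegative matrices on the state space of $\Gamma$. It suffices to show that $D_\Gamma\phi=0$ implies $N_\Gamma(1-G_\Gamma)\phi=0$.

By (2), such a $\phi$ has no component with neighboring holes. Its components on adjacent configurations are mapped into each other by hopping, up to positive factors. Any configuration with two or more holes is connected by hops to one with neighboring holes, so all these components vanish.

Now let $\phi_i$ be the component with a single hole at $i$. Carrying the hole around a plaquette shows that $\phi_i$ is invariant under a cyclic permutation of the other three spins on that plaquette. Three spins $1/2$ have no totally antisymmetric state, so $\phi_i$ is symmetric in these spins.

Take any bond $jk$ not containing $i$. The hole can reach a plaquette containing $jk$ without visiting $j$ or $k$. To do so, move it until it first neighbors one of them. If the three sites are then collinear, take one step sideways and one step forward. These moves commute with the exchange of spins $j$ and $k$, so $\phi_i$ is symmetric under that exchange. Since $\Gamma\setminus\{i\}$ is connected, $\phi_i$ is totally symmetric and has maximal spin. ∎

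### B. Exchange energy

For a fully occupied set of sites $V$, let $\mathcal E(V)$ be the lowest eigenvalue of $\sum_{\langle ij\rangle\subset V}(\vec S_i\cdot\vec S_j-\frac14)$. Each term lies between $-1$ and $0$. For disjoint $V,V'$ joined by $\partial(V,V')$ bonds, it follows that

$$
\mathcal E(V)+\mathcal E(V')-\partial(V,V')\le\mathcal E(V\cup V')\le\mathcal E(V)+\mathcal E(V').\tag{4}
$$

In particular, removing sites cannot lower $\mathcal E$. Hence $H_S\ge E(0)$, and every $m$-hole ground state satisfies

$$
t\langle D\rangle\le\epsilon_m.\tag{5}
$$

A *block* $B$ is an $\ell\times\ell$ square if $d=2$, and $\ell$ consecutive rungs if $d=1$, where $\ell\ge2$. At most $4|B|/\ell$ bonds leave it. Tiling a large system with blocks and using (4) shows that the undoped energy per site has a limit $-\alpha J$, and that

$$
-\alpha|B|\le\mathcal E(B)\le-\alpha|B|+2|B|/\ell.\tag{6}
$$

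The constant $\alpha$ depends on the geometry. The Néel trial state gives $\alpha>0$ on ladders and $\alpha\ge1$ on the square lattice, where numerically $\alpha\approx1.169$ [12].

The usual bubble state gives an upper bound. Let $V$ be a ladder segment or a disk, with linear size of order $R$. Place $m$ holes among fully polarized electrons in $V$, and put $\Lambda\setminus V$ in its undoped ground state. Hopping across the boundary has zero expectation, and exchange across it is nonpositive. Covering $V$ by blocks with $\ell\approx\sqrt R$, we obtain from (4) and (6)

$$
\mathcal E(\Lambda\setminus V)-\mathcal E(\Lambda)\le\alpha|V|+o(R^d).
$$

The polarized electrons are free fermions on a bipartite graph. If $\lambda_1\le\lambda_2\le\cdots$ are the eigenvalues of $z$ minus the adjacency matrix of $V$, then

$$
\epsilon_m\le t\sum_{k=1}^m\lambda_k+\alpha J|V|+o(\Delta).\tag{7}
$$

### C. Confining the holes

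For a lower bound we must avoid errors that grow with $L$. We first confine the holes by IMS localization [13], as is done for the Fröhlich polaron [14].

Let $f$ be a real function of the hole configuration. Since $\|P_XHP_{X'}\|\le t$ for $X\sim X'$,

$$
\begin{aligned}
\langle f\psi,Hf\psi\rangle-\mathrm{Re}\langle f^2\psi,H\psi\rangle
&=-\tfrac12\sum_{X,X'}[f(X)-f(X')]^2\langle P_X\psi,HP_{X'}\psi\rangle\\
&\le\frac t2\sum_X\|P_X\psi\|^2\sum_{X'\sim X}[f(X)-f(X')]^2 .
\end{aligned}\tag{8}
$$

Fix $K\ge1$ and put $M=\lceil KR\rceil$. A *window* consists of $M$ consecutive sites in each long direction, and includes all legs of a ladder. Let $\chi$ be the normalized lowest sine mode of a window, as a function of the long coordinates only. For an $m$-tuple $\mathbf a$ of translations, set

$$
f_{\mathbf a}(X)=\Big[\frac1{m!}\sum_{(i_1,\dots,i_m)}\prod_{k}\chi(i_k-a_k)^2\Big]^{1/2},
$$

where the sum runs over the orderings of $X$. Then $\sum_{\mathbf a}f_{\mathbf a}^2=1$. For $X\sim X'$, the triangle inequality in the space of orderings gives

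$$
\sum_{\mathbf a}[f_{\mathbf a}(X)-f_{\mathbf a}(X')]^2\le2-2\cos\frac{\pi}{M+1}\le\frac{\pi^2}{M^2}.
$$

Each $X$ has at most $4m$ adjacent configurations. Summing (8) over $\mathbf a$ shows that, for any normalized $\psi$, some normalized $\phi\propto f_{\mathbf a}\psi$ satisfies

$$
\langle H\rangle_\psi\ge\langle H\rangle_\phi-20m\Delta/K^2.\tag{9}
$$

In $\phi$ the holes lie in $m$ fixed, possibly overlapping, windows.

Since $L/R\to\infty$, we can lay a grid of blocks on $\Lambda$ with its seams far from all the windows. Let $W$ be the union of the blocks that contain a window site or a neighbor of one. For large $R$ we have $|W|\le C_0mK^dR^d$, where $C_0$ is independent of $K$ and $\ell$. Below, the constants in $O(\cdot)$ may depend on fixed auxiliary parameters such as $K$ and $\ell$. They never depend on $L$ or on the state.

### D. Resolving the ferromagnetic region

Let $F_B$ project onto the states in which the electrons of block $B$ have the largest total spin allowed by their number. For each union of blocks $\Omega\subset W$, define

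$$
Q_\Omega=\prod_{B\subset\Omega}F_B\prod_{B\subset W\setminus\Omega}(1-F_B),\qquad q_\Omega=\|Q_\Omega\phi\|^2 .
$$

These projectors are mutually orthogonal, sum to one, and commute with every $P_X$.

The exchange energy inside $B$ vanishes on the range of $F_B$, so it is at least $-\alpha J|B|(1-F_B)$. The bonds leaving blocks contribute at least $-4J|W|/\ell$. The remaining bonds contribute at least $J\mathcal E(\Lambda\setminus W)$. On the other hand, (4) and (6) give

$$
E(0)\le J\mathcal E(\Lambda\setminus W)-\alpha J|W|+2J|W|/\ell .
$$

The unknown extensive term cancels on subtraction. With (9), we obtain

$$
\langle H\rangle_\psi-E(0)+mzt\ \ge\ t\langle D\rangle_\phi+\alpha J\sum_\Omega q_\Omega|\Omega|-m\Delta\Big(\frac{20}{K^2}+\frac{6C_0K^d}{\ell}\Big).\tag{10}
$$

It remains to show that $\langle D\rangle_\phi$ pays for confining the holes to $\Omega$. The difficulty is that hopping between blocks can change $\Omega$.

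Call a bond $ij$ *active* if it lies in $W$ and runs in a long direction, so that $w_i=w_j$. Let $\Gamma(ij)$ be the block containing it, or the union of the two blocks it joins, and write $G=G_{\Gamma(ij)}$. This projector commutes with $T_{ij}$, $P_X$ and $Q_\Omega$. Also $F_BG=G$ for $B\subset\Gamma(ij)$, while every other $F_B$ commutes with $T_{ij}$. Hence

$$
[\,GT_{ij},Q_\Omega\,]=0.\tag{11}
$$

Define

$$
g_\Omega(ij)=\|Q_\Omega G(h_i-T_{ij})\phi\|,\qquad b_\Omega(ij)=\langle Q_\Omega(1-G)(h_i+h_j)\rangle_\phi .
$$

Summed over $\Omega$ and over active bonds, these satisfy

$$
\sum g^2\le\langle D\rangle_\phi,\qquad \sum b\le20\kappa\langle D\rangle_\phi .\tag{12}
$$

The first bound follows from (2). The second follows from (3), because each site has at most four bonds and each bond lies in at most five of the rectangles $\Gamma$.

The constant $\kappa$ depends on $\ell$ and may be large. The arguments below are arranged so that $\sum b$ always appears multiplied by $O(1/R)$. The leading coefficients are then independent of $\kappa$.

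## III. Results

**Theorem 1 (ladders).** *For every $n\ge2$ and $m\ge1$, with $\nu_m=1^2+2^2+\cdots+m^2$,*

$$
\lim\frac{\epsilon_m}{t^{1/3}J^{2/3}}=3\nu_m^{1/3}\Big(\frac{\pi\alpha n}{2}\Big)^{2/3}.
$$

*In particular,*

$$
\lim\frac{E_b}{t^{1/3}J^{2/3}}=3\,(2-5^{1/3})\Big(\frac{\pi\alpha n}{2}\Big)^{2/3}>0 .
$$

Let $j_0\approx2.40483$ and $j_1\approx3.83171$ be the first positive zeros of the Bessel functions $J_0$ and $J_1$. Let $\sigma_m$ be the sum of the $m$ lowest Dirichlet eigenvalues of the unit disk. Thus $\sigma_1=j_0^2$ and $\sigma_2=j_0^2+j_1^2$.

**Theorem 2 (square lattice).** *For every $m\ge1$,*

$$
2j_0\sqrt m-o(1)\le\frac{\epsilon_m}{\sqrt{\pi\alpha tJ}}\le2\sqrt{\sigma_m}+o(1).
$$

*The two bounds coincide for $m=1$, and*

$$
0.571<\liminf\frac{E_b}{\sqrt{\pi\alpha tJ}}\le\limsup\frac{E_b}{\sqrt{\pi\alpha tJ}}<2.82 .
$$

*Since $\alpha\ge1$, there are $c,C>0$ such that $E_b>\sqrt{tJ}$ whenever $J<ct$ and $L>CR$.*

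For two holes, let $r$ be their largest periodic separation along a long direction. Let $\Pi_{jk}$ project onto a singlet of electrons at $j$ and $k$.

**Theorem 3 (pair structure).** *In each geometry there are $c,C>0$ such that, for $J<ct$ and $L>CR$, every two-hole ground state satisfies*

$$
\mathrm{Prob}(r\ge s)\le Ce^{-cs/R},\qquad \mathrm{Prob}(r\le s)\le C(s+1)/R
$$

*for all $s\ge0$. The probability that the holes share a plaquette is at most $C/R^2$. So is $\sum_i\sum_{\{j,k\}}\langle h_i\Pi_{jk}\rangle$, where $j,k$ are distinct neighbors of $i$.*

**Theorem 4 (slow holes).** *In each geometry, for even $L\ge4$ and all $t,J>0$, we have $E_b\ge J/4-2zt$.*

### A. Ladders

For a segment of $A$ rungs, $\lambda_k\le\pi^2k^2/A^2$. The upper bound in Theorem 1 follows from (7) and

$$
\min_{A>0}\Big(\frac{t\pi^2\nu_m}{A^2}+\alpha nJA\Big)=3\nu_m^{1/3}\Big(\frac{\pi\alpha n}2\Big)^{2/3}\Delta.\tag{13}
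$$

For the lower bound we use a ground-state substitution, with a comparison function that stays away from zero. Fix $\delta>0$. For a given $\Omega$, let $\xi(x)$ count the rungs of $\Omega$ from the seam up to and including rung $x$. If the holes of $X$ lie on rungs $x_1\le\cdots\le x_m$, put

$$
A_\Omega=\frac{|\Omega|}n+(m+1)\delta R,\qquad 
\theta_k=\frac{\pi[\xi(x_k)+k\delta R]}{A_\Omega},\qquad 
\Phi(X)=\Big|\det[\sin l\theta_k]_{k,l=1}^m\Big| .
$$

The determinant is a nonzero constant times $\prod_k\sin\theta_k\prod_{k<l}(\cos\theta_k-\cos\theta_l)$. It has no zero in the region $0<\theta_1<\cdots<\theta_m<\pi$. Because $\delta R\le A_\Omega=O(R)$, our angles stay in a fixed compact subset of this region. A hop changes at most one angle, by $\pi/A_\Omega$. Therefore, uniformly in $\Omega$ and $X\sim X'$,

$$
\Phi(X')/\Phi(X)=1+O(1/R).\tag{14}
$$

Let $p_\Omega(X)=\|P_XQ_\Omega\phi\|^2$. For an active bond $ij$, consider the pairs $X,X'$ related by moving a hole from $i$ to $j$. Set $a=\|P_XQ_\Omega G\phi\|$ and $a'=\|P_{X'}Q_\Omega G\phi\|$. By (11) and the triangle inequality,

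$$
\sum_{\text{pairs}}(a-a')^2\le g_\Omega(ij)^2 .
$$

The nonnegative differences $p_\Omega(X)-a^2$ and $p_\Omega(X')-a'^2$, summed over the pairs, total at most $b_\Omega(ij)$.

For every $\eta>0$ we have $(a-a')^2\ge(1-\eta)a^2+(1-\eta^{-1})a'^2$. Choose $\eta=\Phi(X')/\Phi(X)$ and use (14) to replace $a^2,a'^2$ by the full probabilities. This gives

$$
\sum g^2\ge\sum_{\Omega,X}p_\Omega(X)\sum_{X'}\Big(1-\frac{\Phi(X')}{\Phi(X)}\Big)-O(1/R)\sum b,\tag{15}
$$

where $X'$ runs over hops along the legs. All these hops use active bonds when $p_\Omega(X)\neq0$.

Call $(\Omega,X)$ *regular* if the holes are at least two rungs apart, and each hole's rung and both neighboring rungs lie in $\Omega$. In that case all $2m$ hops are allowed, and they shift the angles by $\pm\pi/A_\Omega$. The determinant is a free-particle eigenfunction, so the inner sum in (15) equals

$$
\mu_\Omega=\sum_{l=1}^m\Big(2-2\cos\frac{\pi l}{A_\Omega}\Big)=(1-o(1))\frac{\pi^2\nu_m}{A_\Omega^2}.
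$$

If $(\Omega,X)$ is not regular, the inner sum differs from $\mu_\Omega$ by $O(1/R)$. In this case some hole $i$ has an active bond $ij$ for which $\Gamma(ij)$ contains a second hole or a block outside $\Omega$. Then $GP_XQ_\Omega=0$, so all of $p_\Omega(X)$ is counted in $b_\Omega(ij)$. The irregular pairs therefore have total weight at most $\sum b$.

Equations (12) and (15) now yield

$$
\langle D\rangle_\phi\ge(1-o(1))\sum_\Omega q_\Omega\frac{\pi^2\nu_m}{A_\Omega^2}.\tag{16}
$$

Insert this in (10), write $|\Omega|=nA_\Omega-n(m+1)\delta R$, and apply (13) for each $\Omega$. We find

$$
\liminf\frac{\epsilon_m}\Delta\ge3\nu_m^{1/3}\Big(\frac{\pi\alpha n}2\Big)^{2/3}-\alpha n(m+1)\delta-\frac{20m}{K^2}-\frac{6C_0mK}{\ell}.
$$

Letting $\delta\to0$, then $\ell\to\infty$, then $K\to\infty$ proves Theorem 1. ∎

### B. The square lattice

Take $V$ to be a disk of area $A$, of order $R^2$. Approximate its Dirichlet eigenfunctions by smooth functions of compact support and sample them on the lattice. The min–max principle gives $\sum_{k\le m}\lambda_k\le(1+o(1))\pi\sigma_m/A$. Minimizing (7) over $A$ proves the upper bound in Theorem 2.

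For the lower bound we need a Faber–Krahn inequality that tolerates an $L^1$ error in the gradient. The proof adapts the classical rearrangement argument [15].

**Lemma 2.** *Let $p\ge0$ be continuous, piecewise linear and compactly supported in the plane. Suppose that $|\nabla p|\le2g\sqrt p+\beta$ almost everywhere, with $g,\beta\ge0$. Let $U$ have area at most $A$. For $0<\zeta<j_0$, put $k=\zeta\sqrt{\pi/A}$ and $v=J_1(\zeta)/J_0(\zeta)$. Then*

$$
k^2\int p\le\int g^2+kv\int\beta+k^2(1+v^2)\int_{U^c}p.\tag{17}
$$

*Proof.* Let $\tau_0=\sqrt{A/\pi}$. Define $u(\tau)=kJ_1(k\tau)/J_0(k\tau)$ for $\tau\le\tau_0$, and $u(\tau)=kv$ for $\tau>\tau_0$. This function is nondecreasing, with $0\le u\le kv$. By Bessel's equation, $u'+u/\tau-u^2=k^2$ for $\tau<\tau_0$. For $\tau>\tau_0$ the same expression is at least $-k^2v^2$.

Let $\pi\tau(s)^2$ be the area of $\{p>s\}$, and let $p^*$ be the symmetric decreasing rearrangement of $p$. Put $\omega(x)=u(\tau(p(x)))$ where $p>0$, and $\omega=0$ elsewhere. The hypothesis gives

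$$
\omega|\nabla p|\le g^2+\omega^2p+kv\beta .
$$

By the coarea formula, the isoperimetric inequality and the divergence theorem,

$$
\int\omega|\nabla p|\ge\int_0^\infty2\pi\tau(s)\,u(\tau(s))\,ds=\int p^*(y)\Big(u'(|y|)+\frac{u(|y|)}{|y|}\Big)dy .
$$

Since $\tau(p^*(y))\le|y|$, equimeasurability gives $\int\omega^2p\le\int u(|y|)^2p^*(y)\,dy$. Hence

$$
\int g^2+kv\int\beta\ge k^2\int p-k^2(1+v^2)\int_{|y|>\tau_0}p^* .
$$

The last integral is at most $\int_{U^c}p$, because $U$ has area at most $A$. ∎

We apply the lemma to the hole density $\rho_\Omega(i)=\|h_iQ_\Omega\phi\|^2$, whose sum over $i$ is $mq_\Omega$. On an active bond set $a_i=\|h_iQ_\Omega G\phi\|$, and likewise $a_j$. Since $G$ allows only one hole in $\Gamma(ij)$, Eq. (11) gives $\|Q_\Omega GT_{ij}\phi\|=a_j$. Thus $|a_i-a_j|\le g_\Omega(ij)$, and

$$
|\rho_\Omega(i)-\rho_\Omega(j)|\le2g_\Omega(ij)\sqrt{\max\{\rho_\Omega(i),\rho_\Omega(j)\}}+b_\Omega(ij).\tag{18}
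$$

On every other bond the density vanishes at both ends, and we set $g=b=0$.

Cut the torus along the seams and extend $\rho_\Omega$ by zero to $\mathbb Z^2$. Divide every unit square along the same diagonal, and let $p$ interpolate $\rho_\Omega$ linearly on the triangles. Then $\int p=mq_\Omega$. On a triangle whose perpendicular sides are the bonds 1 and 2, put $\bar g^2=g_1^2+g_2^2$ and $\bar b=b_1+b_2$. Each bond borders two triangles of area $1/2$, so

$$
\int\bar g^2=\sum_{\langle ij\rangle}g_\Omega(ij)^2,\qquad\int\bar b=\sum_{\langle ij\rangle}b_\Omega(ij).
$$

Let $Y^2$ be the maximum of $p$ on a triangle. Equation (18) gives $|\nabla p|\le2\bar gY+\bar b$. The triangle has diameter $\sqrt2$, so $Y^2\le p+\sqrt2(2\bar gY+\bar b)$ at each of its points. It follows that $Y\le\sqrt p+2\sqrt2\,\bar g+(\sqrt2\,\bar b)^{1/2}$, and therefore

$$
|\nabla p|\le2\bar g\sqrt p+7\bar g^2+3\bar b .
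$$

Let $U$ be the union of the unit squares with a corner in $\Omega$. Its area is at most

$$
A_\Omega=(1+1/\ell)^2|\Omega|+\delta R^2 ,
$$

where $\delta>0$ is fixed. Moreover $\int_{U^c}p\le\sum_{i\notin\Omega}\rho_\Omega(i)$. Since $G_B\le F_B$, Lemma 1 gives

$$
\sum_\Omega\sum_{i\notin\Omega}\rho_\Omega(i)=\sum_B\langle N_B(1-F_B)\rangle_\phi\le\kappa\langle D\rangle_\phi .
$$

Now use (17) with $A=A_\Omega$ and $\beta=7\bar g^2+3\bar b$, and sum over $\Omega$. Because $A_\Omega\ge\delta R^2$, we have $k=O(1/R)$ uniformly. By (12), the right side is at most $(1+O(1/R))\langle D\rangle_\phi$. Thus

$$
\langle D\rangle_\phi\ge(1-o(1))\sum_\Omega q_\Omega\frac{m\pi\zeta^2}{A_\Omega}.\tag{19}
$$

Inserting this in (10) and minimizing each term over $A_\Omega$ gives

$$
\liminf\frac{\epsilon_m}{\Delta}\ge\frac{2\zeta\sqrt{\pi\alpha m}}{1+1/\ell}-\alpha\delta-\frac{20m}{K^2}-\frac{6C_0mK^2}{\ell}.
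$$

Let $\delta\to0$, $\zeta\to j_0$ and $\ell\to\infty$, and finally $K\to\infty$. This proves the lower bound on $\epsilon_m$. The limit points of $E_b/\sqrt{\pi\alpha tJ}$ therefore lie between

$$
4j_0-2\sqrt{j_0^2+j_1^2}=0.5716\ldots\qquad\text{and}\qquad(4-2\sqrt2)j_0=2.817\ldots
$$

Since $0.571\sqrt\pi>1$, Theorem 2 follows. ∎

### C. The size and core of the pair

We first bound the energy of separated holes. Suppose that a two-hole state $\psi$ vanishes for $r\le4M$. In any nonzero $f_{\mathbf a}\psi$, the two windows are then more than $2M$ apart. For large $R$, the set $W$ splits into two parts $W_1,W_2$ that do not touch, each containing exactly one hole.

On a ladder, replace $\Phi$ by the product of the two one-hole functions built from $\Omega\cap W_1$ and $\Omega\cap W_2$. On the torus, apply Lemma 2 separately to the densities in $W_1$ and $W_2$. The right side of (16) or (19) becomes a sum of two one-hole terms. The volume term in (10) splits in the same way.

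The left side of (10) is therefore at least $2\epsilon_1$, up to an arbitrarily small multiple of $\Delta$. By Theorems 1 and 2, $2\epsilon_1$ exceeds $\epsilon_2$ by a fixed multiple of $\Delta$. We can thus fix the auxiliary parameters and a constant $\gamma>0$ so that, for large $R$ and $L/R$,

$$
\langle\psi,(H-E(2))\psi\rangle\ge\gamma\Delta\|\psi\|^2\quad\text{whenever }\psi\text{ vanishes for }r\le4M.\tag{20}
$$

Exponential decay follows by Agmon's method [16]. Let $\psi$ now be a normalized ground state, and set

$$
f=\exp\big[\mu\max(r-4M,0)/R\big]-1,\qquad \mu=\sqrt\gamma/8 .
$$

A hop changes $f$ by at most $2\mu(f+1)/R$, and each configuration allows at most eight hops. Applying (20) to $f\psi$ and using (8) with $H\psi=E(2)\psi$, we get

$$
\gamma\Delta\|f\psi\|^2\le16\mu^2\Delta\|(f+1)\psi\|^2 .
$$

Thus $\|f\psi\|\le\frac12(\|f\psi\|+1)$, and so $\|(f+1)\psi\|\le2$. Markov's inequality gives the first bound in Theorem 3.

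For the second bound, note that (5) and (7) give $\langle D\rangle=O(R^{-2})$. Put $a(i,j)=\|P_{\{i,j\}}\psi\|$ and $a(i,i)=0$. For a bond $ii'$ in a long direction, (2) implies

$$
\sum_j[a(i,j)-a(i',j)]^2\le\langle D_{ii'}\rangle .
$$

The separation along one long direction, taken modulo $L$, has distribution $\mathcal P(x)=\frac12\sum_{i_x-j_x=x}a(i,j)^2$. The Cauchy–Schwarz inequality gives

$$
\sum_x|\mathcal P(x+1)-\mathcal P(x)|\le\sqrt{2\langle D\rangle}.
$$

Hence $\mathcal P(x)\le1/L+O(1/R)$ for every $x$. Summing over $|x|\le s$ proves the second bound.

Finally, two holes on a plaquette lie in a common $2\times3$ or $3\times2$ rectangle $\Gamma$. So do a hole and any two of its neighbors. The corresponding projectors $h_ih_j$ and $h_i\Pi_{jk}$ require a hole in $\Gamma$ and are orthogonal to $G_\Gamma$. They are therefore bounded by $N_\Gamma(1-G_\Gamma)$. Summing (3) over these rectangles bounds both weights by a constant times $\langle D\rangle$. This completes the proof of Theorem 3. ∎

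### D. Slow holes

Attraction between static vacancies is known numerically [1,17]. We prove it with the reflection argument of Kennedy, Lieb and Shastry [18].

Choose a site $i$ that minimizes $\mathcal E(\Lambda\setminus\{i\})$, and let $j$ be a neighbor in a long direction. Divide $\Lambda$ into two halves by the reflection that exchanges $i$ and $j$. Omit the constants $-1/4$ for the moment, and rotate the spins of one half by $\pi$ about the $y$ axis. Each crossing bond becomes $-\sum_OO\otimes O$, where $O$ runs over the real matrices $S^x,\mathrm iS^y,S^z$. At a vacancy these matrices are replaced by zero.

The one-vacancy ground state has a real Schmidt decomposition $\sum_kc_k\,u_k\otimes v_k$, with the vacancy in the first factor. Use $\sum_kc_k\,u_k\otimes u_k$ as a trial state with two vacancies, and $\sum_kc_k\,v_k\otimes v_k$ as a trial state with none. The energies within the halves add up to twice the original ones. Each crossing term obeys

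$$
2\sum_{k,l}c_kc_l\langle u_k,Ou_l\rangle\langle v_k,Ov_l\rangle\le\sum_{k,l}c_kc_l\big[\langle u_k,Ou_l\rangle^2+\langle v_k,Ov_l\rangle^2\big].
$$

The two trial energies therefore add up to at most twice the one-vacancy energy. Now restore the constants. The two vacancies share one missing bond, so

$$
2\mathcal E(\Lambda\setminus\{i\})-\mathcal E(\Lambda\setminus\{i,j\})-\mathcal E(\Lambda)\ge\tfrac14 .
$$

Since $D\ge0$, we have $E(1)\ge J\mathcal E(\Lambda\setminus\{i\})-zt$. A state with fixed holes gives $E(2)\le J\mathcal E(\Lambda\setminus\{i,j\})$. Theorem 4 follows. ∎

## IV. Discussion

The binding seen on finite clusters in [1] now has a rigorous counterpart in infinite systems. In every geometry considered, $E_b$ is bounded away from zero as $L\to\infty$, both for sufficiently small $J/t$ and for $J/t>32$. Any couplings without binding must lie in an intermediate interval. In particular, there is no threshold below which holes always remain unbound. If the three- and five-leg ladders are unbound at $J/t=0.5$, as found in [1], then binding on them is reentrant.

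The small-$J$ pair differs from the compact pair of [1]. Its size is of order $(t/J)^{1/3}$ on ladders and $(t/J)^{1/4}$ on the square lattice. Its weight on a $2\times2$ core vanishes as $J/t\to0$, as does the weight of singlets across a hole. Shared frustrating bonds are therefore not necessary for binding in this model.

The bounds also show that binding does not stop at two holes. On a ladder, $\nu_m^{1/3}/m$ is strictly decreasing. Any fixed number of holes is thus stable against every breakup once $J/t$ is small enough. On the square lattice, the tabulated Bessel zeros give $\sigma_{12}\approx413.4$, which is less than $72j_0^2\approx416.4$. Theorem 2 then implies $\epsilon_{12}<6\epsilon_2$ at small $J/t$, so twelve holes have lower energy than six isolated pairs. This is a few-hole form of the phase separation proposed in [8]. It does not establish phase separation or superconductivity at nonzero hole density.

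We have not computed the small-$J$ threshold, and the present estimates would give one far below the cuprate range. On the square lattice we have only bracketed the two-hole coefficient. The fully polarized bubble need not be optimal there, since two holes can destabilize the Nagaoka state [19]. Binding on the infinite lattice at $J/t=0.5$ remains unproved.
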